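\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}

\title[The resolvent of the frame flow]{The resolvent of the frame flow on closed hyperbolic manifolds: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
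We continue the resolvent of the frame flow of a closed hyperbolic $n$-manifold to the complement of a family of vertical lines and of a closed subset of the real axis. We bound it on explicit anisotropic spaces, uniformly in the frequency. The proof is an induction on one identity for the Casimir operator, and it sharpens the resolvent estimate in the main theorem of \cite{Nam26}. That theorem also asserts that each band contains finitely many poles. We show that this assertion is equivalent to a finiteness property of the complementary series, that it is true for $n=3$, and that it is false for some manifolds of every dimension $n\geq 6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M=\Gamma\backslash\Hy^n$ be a closed oriented hyperbolic manifold with $n\geq3$, and let $FM$ be its bundle of oriented orthonormal frames. The \emph{frame flow} moves a frame by parallel transport along the geodesic tangent to its first vector. It is an extension of the geodesic flow by the group $SO(n-1)$, and it is only partially hyperbolic. The theory of resonances of Anosov flows \cite{FS11} therefore applies to each Fourier mode in the fibers, but says nothing about their sum.

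We write $X$ for the generator of the flow. Its resolvent
\[
\RR(z):=(X+z)^{-1}=\int_0^\infty e^{-t(X+z)}\,dt
\]
is bounded on $L^2(FM)$ for $\Re z>0$. With $\N=\Z_{\geq0}$, set
\[
\rho:=\frac{n-1}{2},\qquad \LL:=\{z\in\C:\Re z\in-\rho-\N\}.
\]
The \emph{bands} $\mathcal B_k(\varepsilon)$, $k\in\N$, are the vertical strips that remain of $\{\Re z\leq0\}$ when the $\varepsilon$-neighborhood of $\LL$ is removed. Namazi's main theorem \cite[Theorem 1.2]{Nam26} makes two assertions.
\begin{itemize}
\item[(N1)] $\RR(z):C^\infty(FM)\to\mathcal D'(FM)$ extends meromorphically to $\C\setminus\LL$, with finitely many poles in each band.
\item[(N2)] For $m\in\R$ and $s\in\Z_{>0}$ there are Hilbert spaces $\HH^{m,s}\subset\mathcal D'(FM)$, in which $C^\infty(FM)$ is dense, with the following property. For $z\in\mathcal B_k(\varepsilon)$ with $\Re z>-s$, away from the poles, $\RR(z):\HH^{m+a,s}\to\HH^{m,s}$ is bounded, where $a=\lceil\rho+k\rceil$. Its norm is $O(|\Im z|^{a+s})$ for large $|\Im z|$.
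\end{itemize}

\textbf{Statement of the main results.} Decompose $L^2(FM)$ into irreducible representations $V_j$ of $SO_0(1,n)$. On each $V_j$ the resolvent continues meromorphically to $\C$ (Lemma \ref{lem:block}). We call the poles \emph{resonances}, and we let $\Sigma$ be the closure of the set of resonances outside $\LL$. Extensions of $\RR(z)$ are always required to agree with these continuations. This gives them a meaning on the disconnected set $\C\setminus\LL$, the same as in \cite{Nam26} (Remark \ref{rk:same}).

\begin{theorem}[Continuation and resolvent estimate]\label{thm:main}
We have $\Sigma\subset(-\infty,0]$, and $\RR(z)$ extends holomorphically to $\C\setminus(\LL\cup\Sigma)$. Isolated points of $\Sigma\setminus\LL$ are poles.

For $m\in\R$ and $s\in\N$ there are Hilbert spaces $\HH^{m,s}\subset\mathcal D'(FM)$, decreasing in $m$ and containing $C^\infty(FM)$ densely, such that for $z\notin\LL\cup\Sigma$ with $\Re z>-s$,
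\begin{equation}\label{eq:main}
\|\RR(z)\|_{\HH^{m,s}\to\HH^{m,s}}\leq C_s\,d_s(z)^{-2s-1},
\end{equation}
where $d_s(z):=\min\{1,\ \Re z+s,\ \dist(z,\LL\cup\Sigma)\}$.
\end{theorem}

This proves (N2) at every point outside $\LL$ where a holomorphic extension exists, and in particular at every non-real point of every band. There is no loss in $m$ and no growth in $\Im z$, two improvements that are conjectured in \cite{Nam26}. For a constant that is uniform up to $\Re z=-s$, use the spaces of index $s+1$. Our spaces are given in Definition \ref{def:spaces}; they are not the microlocal spaces of \cite{Nam26}.

It remains to describe $\Sigma$. Let $\mathcal C\subset(0,\rho)$ be the set of parameters of the complementary series that occur among the $V_j$ (see \S\ref{ss:dual}).

\begin{theorem}[Real resonances]\label{thm:real}
We have
\begin{equation}\label{eq:sigma}
-\rho+\overline{\mathcal C}\ \subset\ \Sigma\ \subset\ (-\N)\cup\{-\rho\pm\nu-k:\ \nu\in\overline{\mathcal C},\ k\in\N\},
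\end{equation}
and $\Sigma\cap(-1,0]$ is finite. Assertion \textup{(N1)} holds for $M$ if and only if $\mathcal C\cap[\varepsilon,\rho]$ is finite for every $\varepsilon>0$. It always holds when $n=3$.
\end{theorem}

\begin{theorem}[Counterexample]\label{thm:counter}
For every $n\geq6$ there are a closed oriented hyperbolic $n$-manifold and $\eta\in(0,\frac12)$ such that $[-2-\eta,-2]\subset\Sigma$. For this manifold $\RR(z)$ has no meromorphic extension to $\{\Re z>-\rho\}$, so \textup{(N1)} is false.
\end{theorem}

Thus the main theorem of \cite{Nam26} cannot be proved as stated. Theorems \ref{thm:main} and \ref{thm:real} prove the whole of it for every manifold for which it is true. We do not decide whether it is true for all manifolds of dimensions $4$ and $5$.

\medskip
\textbf{Existing results.} Exponential mixing of the frame flow is due to Moore \cite{Moo87}. For $n=3$, Guillarmou and K\"uster \cite{GK21} continued the resolvent to $\Re z>-1$ by semiclassical methods. Namazi \cite{Nam26} extends their approach using the Borel--Weil calculus of \cite{CL24}, propagation estimates and semiclassical measures. Remark \ref{rk:gap} indicates a step of his argument that fails.

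Our proof is closer to the work of Dyatlov, Faure and Guillarmou \cite{DFG15} and of K\"uster and Weich \cite{KW21}, from which we take the use of horocyclic derivatives to pass from one band to the next. The use of the Casimir operator to control correlations goes back to Harish-Chandra; see also \cite{Rat87,FF03}. Norms that treat the stable and unstable derivatives differently appear in \cite{GL06,FS11}, and Faure \cite{Fau26} builds such spaces for surfaces from representation theory. Kelmer, Khalil and Sarkar \cite{KKS26} detect complementary series through the singularities of $\RR(z)$, as we do in Lemma \ref{lem:poles}(ii).

The manifolds in Theorem \ref{thm:counter} come from a twisted version of Agol's inbreeding construction \cite{Ago06}; see \cite{BHW11,BT11} for that construction in all dimensions and \cite{Mil19} for other twisted gluings. The idea of producing non-tempered spectrum from a subgroup is that of Burger, Li and Sarnak \cite{BLS92}.

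\medskip
\textbf{The strategy.} Everything rests on the identity
\begin{equation}\label{eq:key}
\bigl(D-(z+\rho)^2\bigr)\RR(z)=X-z-2\rho+\sum_iU_i^+\,\RR(z+1)\,U_i^-.
\end{equation}
Here the $U_i^\pm$ are the horocyclic vector fields, and $D$ is a difference of Casimir operators which is self-adjoint on every Sobolev space.
\begin{itemize}
\item When $(z+\rho)^2$ is not real, \eqref{eq:key} bounds $\RR(z)$ in terms of $\RR(z+1)$. The maximum principle carries the bound across the real axis. This is the whole proof of Theorem \ref{thm:main}, and it does not use the classification of representations.
\item The classification enters only to locate the real poles, in Theorem \ref{thm:real}.
\item For Theorem \ref{thm:counter}, we find a totally geodesic submanifold of codimension two whose normal holonomy $\chi$ has infinite order. For large $\ell$, each small eigenvalue of its Laplacian twisted by $\chi^\ell$ produces a complementary series in $L^2(FM)$. These eigenvalues are dense in an interval.
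\end{itemize}

\section{Frame bundle of hyperbolic manifolds}

\subsection{The Casimir operator}
Let $G=SO_0(1,n)$ act on $\R^{1,n}$, with basis $\e_0,\dots,\e_n$ and bilinear form $x\cdot y=-x_0y_0+\sum_{i\geq1}x_iy_i$. Then $FM=\Gamma\backslash G$. Let $K=SO(n)$ be the stabilizer of $\e_0$, and $K_0=SO(n-1)$ that of $(\e_0,\e_1)$. In terms of elementary matrices, set $P_i=E_{0i}+E_{i0}$ and $R_{ij}=E_{ij}-E_{ji}$ for $1\leq i,j\leq n$. We view them as left-invariant vector fields. Then $X=P_1$, and the fields $U_i^\pm:=P_i\pm R_{1i}$, $2\leq i\leq n$, satisfy
\begin{equation}\label{eq:comm}
[X,U_i^\pm]=\pm U_i^\pm,\qquad U_i^+U_i^-=P_i^2-R_{1i}^2+X.
\end{equation}
The Casimir operators of $K$, $K_0$ and $G$ are
\[
\Delta_K=-\sum_{1\leq i<j}R_{ij}^2,\qquad\Delta_0=-\sum_{2\leq i<j}R_{ij}^2,\qquad\Omega=\sum_iP_i^2+\Delta_K.
\]
They are symmetric and commute with each other. The eigenvalues of $\Delta_0$ lie in $\N$. The operator $\Delta:=2\Delta_K-\Omega$ is elliptic and nonnegative, and we norm the Sobolev space $H^r=H^r(FM)$ by $\|(1+\Delta)^{r/2}u\|_{L^2}$. By \eqref{eq:comm},
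\begin{equation}\label{eq:D}
D:=\Omega-\Delta_0+\rho^2=(X-\rho)^2+\sum_iU_i^+U_i^-.
\end{equation}
Since $D$ is symmetric and commutes with $\Delta$, it is diagonal with real eigenvalues in an orthonormal eigenbasis of $\Delta$. Hence, for all $r\in\R$ and $\lambda\in\C\setminus\R$,
\begin{equation}\label{eq:Dres}
\|(D-\lambda)^{-1}\|_{H^r\to H^r}\leq|\Im\lambda|^{-1}.
\end{equation}

\subsection{Continuation in each irreducible component}
As $FM$ is compact, $L^2(FM)$ is a Hilbert sum of irreducible subrepresentations $V_j$. Put $V_j^\infty=V_j\cap C^\infty(FM)$, and let $V_j^r$ be its closure in $H^r$. The projections onto the $V_j$ commute with $G$, hence with $\Delta$. So the algebraic sum $\mathcal F:=\bigoplus_jV_j^\infty$ is dense in $C^\infty(FM)$.

\begin{lemma}\label{lem:block}
For all $j$ and $s\in\N$, $\RR(z)$ extends to a meromorphic family of bounded operators $V_j^s\to V_j^{-s}$ on $\{\Re z>-s\}$, with poles in $\R\cup\LL$. On $V_j^\infty$ it satisfies \eqref{eq:key} and
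\begin{equation}\label{eq:shift}
(X+z)\RR(z)=1,\qquad U_i^-\RR(z)=\RR(z+1)U_i^-.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:comm} we have $U_i^-e^{-tX}=e^{-t}e^{-tX}U_i^-$, which gives \eqref{eq:shift} for $\Re z>0$. Now apply \eqref{eq:D} to $\RR(z)f$ and use
\[
(X-\rho)^2-(z+\rho)^2=(X-z-2\rho)(X+z).
\]
This gives \eqref{eq:key} for $\Re z>0$.

On $V_j$ the operator $\Omega$ is a scalar, so the eigenvalues of $D$ on $V_j$ form a closed discrete subset of $\R$. Therefore $(D-(z+\rho)^2)^{-1}$ is meromorphic on $\C$ as an operator on each $V_j^r$. Its poles are real or have real part $-\rho$. Solving \eqref{eq:key} for $\RR(z)$ proves the lemma by induction on $s$, the case $s=0$ being clear. The identities persist by analytic continuation.
\end{proof}

In particular $\Sigma\subset(-\infty,0]$.

\begin{remark}\label{rk:same}
In \cite{Nam26} the resolvent is continued separately on each $K_0$-isotypic component. For a smooth $f$ in such a component and $g\in V_j^\infty$, both constructions give the meromorphic continuation of $\langle\RR(z)f,g\rangle$ to $\C$. So they agree.
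\end{remark}

\section{Anisotropic spaces and resolvent estimates}

\subsection{Anisotropic spaces}

\begin{definition}\label{def:spaces}
For $u\in\mathcal D'(FM)$, set $\|u\|_0:=\|u\|_{L^2}$ and, for $s\geq1$,
\[
\|u\|_s^2:=\|u\|_{H^{-s}}^2+\sum_i\|U_i^-u\|_{s-1}^2.
\]
Let $\mathcal W^s$ be the Hilbert space of distributions for which this norm is finite. Let $\HH^s$ be the closure of $C^\infty(FM)$ in $\mathcal W^s$. For $m\in\R$, define $\HH^{m,s}:=(1+\Delta_0)^{-m/2}\HH^s$, with the norm $\|(1+\Delta_0)^{m/2}u\|_s$.
\end{definition}

We have $H^s\subset\HH^s\subset H^{-s}$, and we record three further properties.
\begin{enumerate}
\item The group $K_0$ commutes with $\Delta$ and acts on the $U_i^-$ by orthogonal matrices, so it acts unitarily on $\HH^s$. Its isotypic components are therefore orthogonal, and $\HH^{m,s}$ decreases with $m$.
\item The operators $e^{-tX}$, $0\leq t\leq1$, are uniformly bounded on $\HH^s$. This follows by induction from $U_i^-e^{-tX}=e^{-t}e^{-tX}U_i^-$.
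\item For $f\in\mathcal F$, the function $\RR(z)f$ is meromorphic on $\{\Re z>-s\}$ with values in $\HH^s$, and its poles are resonances. Indeed, it is meromorphic with values in $\mathcal W^s$, by Lemma \ref{lem:block}, \eqref{eq:shift} and induction on $s$. For large $\Re z$ it lies in $H^s$, so it stays in the closed subspace $\HH^s$.
\end{enumerate}

\subsection{Estimates away from the real axis}
Set $\delta_s(z):=\min\{1,\ \Re z+s,\ \dist(z,\R\cup\LL)\}$.

\begin{proposition}\label{prop:off}
For $s\in\N$ there is $C_s$ such that, for all $f\in\mathcal F$ and all $z$ with $\delta_s(z)>0$,
\[
\|\RR(z)f\|_s\leq C_s\,\delta_s(z)^{-2s-1}\|f\|_s.
\]
\end{proposition}

\begin{proof}
For $s=0$ this follows from $\|\RR(z)\|_{L^2\to L^2}\leq1/\Re z$. Let $s\geq1$ and $\delta=\delta_s(z)$. Since $\delta_{s-1}(z+1)\geq\delta$, the induction hypothesis gives
\begin{equation}\label{eq:ind}
\|\RR(z+1)U_i^-g\|_{s-1}\leq C\delta^{-2s+1}\|g\|_s,\qquad g\in\mathcal F.
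\end{equation}
By \eqref{eq:shift} this bounds $\|U_i^-\RR(z)f\|_{s-1}$. It remains to bound $\|\RR(z)f\|_{H^{-s}}$.

The right side of \eqref{eq:key} contains a derivative $X$, so we first average along the flow. Put
\[
g=\int_0^1e^{-t(X+z)}f\,dt,\qquad h=\int_0^1(1-t)e^{-t(X+z)}f\,dt.
\]
Then $g\in\mathcal F$ and $(X+z)g=f-e^{-(X+z)}f$. By property (2),
\[
\|g\|_s+\|(X+z)g\|_s+\|h\|_s\leq C\|f\|_s,
\]
uniformly for $\Re z>-s$. Moreover $\RR(z)f=h+\RR(z)g$: for $\Re z>0$ this is the identity $1=\max(1-t,0)+\min(t,1)$ under the integral sign, and it persists by analytic continuation.

Let $w=z+\rho$. By \eqref{eq:key},
\[
(D-w^2)\RR(z)g=(X+z)g-2wg+\sum_iU_i^+\RR(z+1)U_i^-g.
\]
Each $U_i^+$ maps $\HH^{s-1}\subset H^{1-s}$ to $H^{-s}$. So, by \eqref{eq:ind}, the right side has $H^{-s}$ norm at most $C(1+|w|)\delta^{-2s+1}\|f\|_s$. Since $|\Re w|\geq\delta$ and $|\Im w|\geq\delta$,
\[
\frac{1+|w|}{|\Im(w^2)|}\leq\frac{1+|\Re w|+|\Im w|}{2\,|\Re w|\,|\Im w|}\leq2\delta^{-2}.
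\]
We conclude with \eqref{eq:Dres}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $f\in\mathcal F$ and $d=d_s(z)>0$. We claim that
\begin{equation}\label{eq:claim}
\|\RR(z)f\|_s\leq Cd^{-2s-1}\|f\|_s.
\end{equation}
If $|\Im z|\geq d/4$, then $\delta_s(z)\geq d/4$ and Proposition \ref{prop:off} applies.

Otherwise we use a classical maximum principle argument on the closed disc with center $x=\Re z$ and radius $r=d/2$. This disc lies within distance $3d/4$ of $z$. Hence it contains no resonance, and its points $\zeta$ satisfy $\delta_s(\zeta)\geq|\Im\zeta|/2$. The polynomial $p(\zeta)=r^2-(\zeta-x)^2$ satisfies $|p(\zeta)|=2r|\Im\zeta|$ on the boundary circle. By Proposition \ref{prop:off}, the holomorphic function $p(\zeta)^{2s+1}\RR(\zeta)f$ has norm at most $Cr^{2s+1}\|f\|_s$ on the circle, hence at $z$. Since $p(z)\geq r^2$, we get \eqref{eq:claim}.

As $\mathcal F$ is dense and \eqref{eq:claim} is locally uniform in $z$, $\RR(z)$ extends to a holomorphic family of bounded operators on $\HH^s$. Its restriction to $C^\infty(FM)$ does not depend on $s$. The bound also shows that isolated points of $\Sigma\setminus\LL$ are poles. Finally, $(1+\Delta_0)^{m/2}$ preserves $\mathcal F$, commutes with $\RR(z)$, and is unitary from $\HH^{m,s}$ onto $\HH^s$. This gives \eqref{eq:main} for all $m$. \qed

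\section{Resonances on the real axis}

\subsection{The unitary dual}\label{ss:dual}
We identify an irreducible representation $\sigma$ of $K_0$ with its highest weight, and put $\rho_0=(\rho-1,\rho-2,\dots)$. For $\nu\in\C$, let $I(\sigma,\nu)$ be the smooth principal series, normalized to be unitary for $\nu\in i\R$. We refer to \cite{Kna86} for the following standard properties. Its restriction to $K$ is induced from $\sigma$. Its infinitesimal character is $(\nu,\sigma+\rho_0)$, whose entries are well defined up to order and signs. The operator $\Omega$ acts on it by $\nu^2-\rho^2+\Delta_0(\sigma)$.

\begin{theorem}[\cite{KS71,Thi74}]\label{thm:dual}
Every irreducible unitary representation of $G$ is of one of the following types.
\begin{itemize}
\item[(a)] A subrepresentation of a unitary principal series $I(\sigma,\nu)$, $\nu\in i\R$.
\item[(b)] A complementary series. Its space of smooth vectors is an irreducible $I(\sigma,\nu)\cong I(\sigma,-\nu)$ with $0<\nu<\rho-p$, where $p$ is the number of nonzero entries of $\sigma$.
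\item[(c)] A discrete series or an end of a complementary series, including the trivial representation. All entries of its infinitesimal character lie in $\rho+\Z$, so $\Omega$ acts on it by an integer.
\end{itemize}
\end{theorem}

The set $\mathcal C$ consists of the parameters $\nu$ of those $V_j$ that are of type (b).

\begin{lemma}\label{lem:poles}
\textup{(i)} Let $z_0\notin\Z$ be a resonance of $V_j$. Then $V_j$ is of type \textup{(a)} or \textup{(b)}, and its parameter $\nu$ satisfies $z_0\in-\rho\pm\nu-\N$.

\textup{(ii)} If $V_j$ is of type \textup{(b)} with parameter $\nu$, then $-\rho+\nu$ is a resonance.
\end{lemma}

\begin{proof}
(i) Choose $f\in V_j^\infty$ such that $\RR(z)f$ has a pole at $z_0$, and let $u\neq0$ be the leading Laurent coefficient. By \eqref{eq:shift}, $(X+z_0)u=0$, and any product of $k$ fields $U_i^-$ kills $u$ once $\Re z_0+k>0$. A longest product that does not kill $u$ gives $k\in\N$ and a nonzero $v$, in some $V_j^{-r}$, such that
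\[
-Xv=(z_0+k)v,\qquad U_i^-v=0\quad\text{for all }i.
\]
The solutions of these equations form a closed $K_0$-invariant subspace. So we may take $v$ to be a highest weight vector for $K_0$, of some weight $\sigma'$. It is then a highest weight vector for the complexified Lie algebra of $G$, of weight $(z_0+k,\sigma')$, where the first coordinate is the value on $-X$. Hence $V_j$ has infinitesimal character $(z_0+k+\rho,\sigma'+\rho_0)$. The first entry is not in $\rho+\Z$, so by Theorem \ref{thm:dual} it equals $\pm\nu$.

(ii) Use the noncompact picture, in which vectors are $\sigma$-valued functions on $\R^{n-1}$. In one of the two realizations $I(\sigma,\pm\nu)$ of $V_j^\infty$, the flow acts by
\[
(e^{-tX}\phi)(y)=e^{-(\rho-\nu)t}\phi(e^{-t}y).
\]
Take $\phi,\psi\in C_c^\infty(\R^{n-1},\sigma)$ with $\phi$ constant near $0$ and $\int\langle\phi(0),\psi(y)\rangle\,dy=1$. Integration against $\psi$ is a smooth vector of the dual representation, so it is the scalar product with some $g\in V_j^\infty$. Then $\langle e^{-tX}\phi,g\rangle=e^{-(\rho-\nu)t}$ for large $t$. Thus $\langle\RR(z)\phi,g\rangle-(z+\rho-\nu)^{-1}$ is entire.
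\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
The non-integer resonances of a representation of type (a) lie on $\LL$. So Lemma \ref{lem:poles} gives \eqref{eq:sigma}.

If $\mathcal C\cap[\varepsilon,\rho]$ is finite for every $\varepsilon>0$, then $\Sigma$ has finitely many points in each band, and Theorem \ref{thm:main} gives (N1). Conversely, any meromorphic extension of $\RR(z)$ to the half-plane $\{\Re z>-\rho\}$ agrees on $\mathcal F$ with that of Lemma \ref{lem:block}. It therefore has a pole at every point of $-\rho+\mathcal C$, and (N1) implies that $\mathcal C\cap[\varepsilon,\rho]$ is finite.

A complementary series with $\nu\geq\rho-1$ has $\sigma=0$. It contains a $K$-invariant vector, which is a Laplace eigenfunction on $M$ with eigenvalue $\rho^2-\nu^2$. So $\mathcal C\cap[\rho-1,\rho]$ is finite, and by \eqref{eq:sigma} so is $\Sigma\cap(-1,0]$. For $n=3$ we have $\rho=1$, so $\mathcal C$ itself is finite. \qed

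\section{Accumulation of resonances in dimension $n\geq6$}

From now on $n\geq6$. Let $W=\operatorname{span}(\e_0,\dots,\e_{n-2})$, $\Hy_W=\Hy^n\cap W$ and $\zeta=\e_{n-1}+i\e_n$. Let $L=SO_0(W)\times SO(2)\subset G$, and define the character $\chi$ of $L$ by $l\zeta=\chi(l)\zeta$.

\subsection{A submanifold with infinite normal holonomy}
We use the following theorem of Bergeron, Haglund and Wise \cite{BHW11}, in the geometric form given by Scott's criterion \cite{Sco78}.

\begin{theorem}\label{thm:sep}
Let $\Gamma_0$ be a torsion-free cocompact arithmetic lattice defined by a quadratic form, and let $\Theta\subset\Gamma_0$ be geometrically finite. Then every compact subset of $\Theta\backslash\Hy^n$ embeds in $\Gamma_1\backslash\Hy^n$ for some subgroup $\Gamma_1\supset\Theta$ of finite index in $\Gamma_0$.
\end{theorem}

\begin{proposition}\label{prop:manifold}
There is a torsion-free cocompact lattice $\Gamma\subset G$ such that the stabilizer $\Lambda$ of $W$ in $\Gamma$ lies in $L$, the quotient $N=\Lambda\backslash\Hy_W$ is closed and embedded in $M=\Gamma\backslash\Hy^n$, and $\chi|_\Lambda$ has infinite order.
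\end{proposition}

\begin{proof}
\emph{Step 1: two hyperplanes.} Rescale $x_0$ so that the form becomes $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$. Let $\Gamma_0\subset G$ be a torsion-free principal congruence subgroup over $\Z[\sqrt2]$; it is cocompact. Let $\iota,\mathsf r\in SO(2)\subset L$ be the rotations with
\[
\chi(\iota)=-1,\qquad\chi(\mathsf r)=\frac{3+4i}{5}.
\]
Then $\iota$ normalizes $\Gamma_0$, and $\mathsf r$ has infinite order. The hyperplanes $H_1=\{x_1=0\}$ and $H_2=\{x_1=x_0\}$ are disjoint, also at infinity. Both rotations preserve them and fix their common perpendicular $c=[p_1,p_2]$ pointwise.

Take a principal congruence subgroup whose level is a large multiple of $25$ times the level of $\Gamma_0$, and let $\Theta_i$ be the stabilizer in it of a normal vector to $H_i$. Then $\Theta_i$ acts cocompactly on $H_i$ and is normalized by $\iota$. Also $\mathsf r\Theta_2\mathsf r^{-1}\subset\Gamma_0$. By increasing the level, we can make all nontrivial elements of $\Theta_i$ move $p_i$ as far as we like.

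\emph{Step 2: two arithmetic manifolds.} This step is Agol's argument \cite{Ago06}. Let $B$ be the hyperplane bisecting $c$. The closed half-space bounded by $B$ and disjoint from $H_i$ has bounded orthogonal projection to $H_i$. For large level it therefore lies in the interior of the Dirichlet domain $Q_i$ of $\Theta_i$ centered at $p_i$.

By Klein's combination theorem, $Q_1\cap Q_2$ is a finite-sided fundamental domain for $\Theta=\langle\Theta_1,\Theta_2\rangle$. The quotient $\Theta\backslash\Hy^n$ is obtained by removing these half-spaces from $\Theta_1\backslash\Hy^n$ and $\Theta_2\backslash\Hy^n$ and gluing along $B$. So $\Theta$ is geometrically finite, and the compact set
\[
(\Theta_1\backslash H_1)\cup c\cup(\Theta_2\backslash H_2)
\]
embeds in $\Theta\backslash\Hy^n$. By Theorem \ref{thm:sep} it embeds in a closed manifold $M_1=\Gamma_1\backslash\Hy^n$. Replacing $\Gamma_1$ by $\Gamma_1\cap\iota\Gamma_1\iota$, we may assume that $\iota$ acts on $M_1$. The same construction, with $\mathsf r\Theta_2\mathsf r^{-1}$ in place of $\Theta_2$, gives a manifold $M_2$.

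\emph{Step 3: twisted gluing.} Cut $M_1$ and $M_2$ along their two hypersurfaces. Each acquires four totally geodesic boundary components, one for each side of each $H_i$. Glue corresponding components, by the identity over $H_1$ and by $\mathsf r$ over $H_2$. The two copies of $c$ join to form a closed geodesic. Let $M'$ be the connected closed hyperbolic manifold containing it.

The gluing maps commute with $\iota$, so $\iota$ acts isometrically on $M'$. The component $N'$ of its fixed set that contains the geodesic is closed, embedded, totally geodesic and of codimension two. Along the geodesic, the normal bundle of $N'$ has holonomy $\mathsf r^{\pm1}$.

\emph{Step 4: orientation.} Write $M'=\Gamma'\backslash\Hy^n$, with $\Hy_W$ covering $N'$. The entries of $\Gamma'$, together with $1/2$, generate a finitely generated ring. Its quotient by a maximal ideal is a finite field of odd characteristic. Let $\Gamma\subset\Gamma'$ be the kernel of reduction, which has finite index. Determinants equal to $\pm1$ and congruent to $1$ are equal to $1$. Hence $\Gamma\subset G$, and an element of $\Gamma$ that preserves $W$ lies in $L$. Finally, $N$ is a component of the preimage of $N'$, and $\chi(\Lambda)$ contains a nonzero power of $\chi(\mathsf r)$.
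\end{proof}

\subsection{Eigentensors concentrating on the submanifold}
Write $(x,e_1,\dots,e_n)$ for the columns of $g\in G$, and set $\xi=e_{n-1}+ie_n$. For $\Gamma'=\Gamma$ or $\Lambda$, let $\mathcal V_\ell(\Gamma')\subset L^2(\Gamma'\backslash G)$ be the space of functions which, for fixed $x$, are homogeneous polynomials of degree $\ell$ in $\xi$.

Since $\xi\cdot\xi=0$, these functions correspond to the trace-free symmetric $\ell$-tensors $u$ on $\Gamma'\backslash\Hy^n$, through $F=u_x(\xi,\dots,\xi)$. They belong to the $K$-type of harmonic polynomials of degree $\ell$, on which $\Delta_K=\ell(\ell+n-2)$. On $\mathcal V_\ell$ we consider the operator
\begin{equation}\label{eq:A}
A_\ell:=\nabla^*\nabla-\ell=-\sum_iP_i^2-\ell=\ell(\ell+n-3)-\Omega.
\end{equation}
It is nonnegative. Indeed, $[P_{n-1},P_n]=R_{n-1,n}$ acts on $\mathcal V_\ell$ by a scalar of modulus $\ell$, so
\[
\ell\|F\|^2\leq2\|P_{n-1}F\|\,\|P_nF\|\leq\sum_i\|P_iF\|^2.
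\]

Let $r$ denote the distance from $x$ to $\Hy_W$. Put $q=n-3$, so that $\rho=q/2+1$. The assumption $n\geq6$ says exactly that $q>\rho$.

\begin{lemma}\label{lem:tensor}
Let $\ell\geq1$, $\rho<a<q$ and $\nu=a-\rho$. Suppose that $a(q-a)$ is an eigenvalue of the Laplacian of $N$ twisted by $\chi^\ell$. Then there is a nonzero $F\in\mathcal V_\ell(\Lambda)$ with $A_\ell F=(\rho^2-\nu^2)F$ such that, for every $r_0>0$,
\[
\int_{r\geq r_0}|F|^2\leq C\ell^{-\nu}\|F\|^2.
\]
The constant $C$ depends only on $n$, $r_0$ and a positive lower bound for $\nu$.
\end{lemma}

\begin{proof}
Let $I_a$ be the space of smooth functions homogeneous of degree $-a$ on the future light cone of $W$. The group $L$ acts on it through $SO_0(W)$. Since $q/2<a<q$, the norm
\[
\|\phi\|_{I_a}^2=\iint_{S^q\times S^q}\phi(\e_0+\theta)\,\overline{\phi(\e_0+\theta')}\,(1-\theta\cdot\theta')^{a-q}\,d\theta\,d\theta'
\]
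is invariant. This is the standard model of the spherical complementary series with Laplace eigenvalue $a(q-a)$ \cite{KS71}. The twisted eigenfunction generates a copy of this representation among the $\chi^\ell$-equivariant functions on $SO_0(W)$. Evaluation at the identity gives a continuous linear form $\omega$ on $I_a$, which we normalize so that
\begin{equation}\label{eq:omega}
\omega(\gamma\phi)=\chi(\gamma)^\ell\omega(\phi)\quad(\gamma\in\Lambda),\qquad\int_{\Lambda\backslash L}|\omega(l\phi)|^2\,dl=\|\phi\|_{I_a}^2.
\end{equation}

For $b$ in the cone, set
\[
\beta=-x\cdot b,\qquad\zeta_b=\zeta+\beta^{-1}(x\cdot\zeta)\,b,\qquad\kappa=\xi\cdot\zeta_b,\qquad\phi_g(b)=\beta^{-a}\kappa^\ell.
\]
This is the Poisson kernel for tensors used in \cite{DFG15}. We have $\phi_g\in I_a$, and $\phi_{lg}=\chi(l)^{-\ell}\,l\phi_g$ for $l\in L$. So $F(g):=\omega(\phi_g)$ is $\Lambda$-invariant. It is a homogeneous polynomial of degree $\ell$ in $\xi$.

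\emph{The eigenvalue.} The vector $\zeta_b$ is orthogonal to $x$, to $b$ and to itself. From $P_ix=e_i$ and $P_ie_j=\delta_{ij}x$ we get
\[
P_i\beta=-e_i\cdot b,\qquad P_i\zeta_b=\beta^{-1}(e_i\cdot\zeta_b)\,b,\qquad P_i\kappa=\beta^{-1}(e_i\cdot\zeta_b)(\xi\cdot b).
\]
Using $\sum_i(e_i\cdot u)(e_i\cdot v)=u\cdot v+(x\cdot u)(x\cdot v)$, we find
\begin{gather*}
\sum P_i^2\beta=n\beta,\qquad\sum(P_i\beta)^2=\beta^2,\qquad\sum P_i^2\kappa=-\kappa,\\
\sum(P_i\kappa)^2=\sum(P_i\beta)(P_i\kappa)=0.
\end{gather*}
Hence $\sum P_i^2F=(a(a+1)-na-\ell)F$. That is, $A_\ell F=a(n-1-a)F=(\rho^2-\nu^2)F$.

\emph{The distribution of mass.} In the coordinates $g=l\exp(rP_n)k$, with $l\in L$ and $k\in K$, Haar measure is proportional to $\cosh^{n-2}r\,\sinh r\,dl\,dr\,dk$. By \eqref{eq:omega}, the integral of $|F|^2$ over $l\in\Lambda\backslash L$ equals $\|\phi_{\exp(rP_n)k}\|_{I_a}^2$.

At the point $\exp(rP_n)k$, for $b=\e_0+\theta$, we have $\beta=\cosh r$ and $\zeta_b=\zeta+i\tanh(r)\,b$. Put $\tau=\tanh^2r$ and $t=(1-\theta\cdot\theta')/2$. The tensors $\xi^{\otimes\ell}$, $\zeta_b^{\otimes\ell}$ and $\zeta_{b'}^{\otimes\ell}$ are symmetric and trace-free, so they lie in one irreducible representation of the rotation group of $x^\perp$. By Schur orthogonality,
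\[
\int_K(\xi\cdot\zeta_b)^\ell\,\overline{(\xi\cdot\zeta_{b'})^\ell}\,dk=c_\ell\,(\zeta_b\cdot\overline{\zeta_{b'}})^\ell=2^\ell c_\ell\,(1-t\tau)^\ell,
\]
with $c_\ell>0$ independent of $r$.

The variable $t$ pushes the measure $(1-\theta\cdot\theta')^{a-q}d\theta\,d\theta'$ forward to a multiple of $t^\nu(1-t)^{q/2-1}dt$. Also $\cosh^{n-2-2a}r\,\sinh r\,dr=\frac12(1-\tau)^{\nu-1}d\tau$. So, in the variable $\tau\in(0,1)$, the mass $|F|^2$ has density a positive multiple of
\[
(1-\tau)^{\nu-1}\int_0^1(1-t\tau)^\ell\,t^\nu(1-t)^{q/2-1}\,dt.
\]
This is integrable because $\nu>0$, so $F$ is a nonzero element of $L^2$. Its integral over $\tau\leq1/(2\ell)$ is at least $c/\ell$, since there $(1-t\tau)^\ell\geq1/2$. Its integral over $\tau\geq\tau_0:=\tanh^2r_0$ is at most
\[
\nu^{-1}\int_0^\infty e^{-\ell\tau_0t}\,t^\nu\,dt\leq C\ell^{-\nu-1}.
\]
The lemma follows by comparing these two bounds.
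\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Let $M$ be given by Proposition \ref{prop:manifold}.

\emph{Step 1: an interval of eigenvalues on $N$.} For $\psi\in\operatorname{Hom}(\Lambda,S^1)$, let $\lambda_0(\psi)$ be the lowest eigenvalue of the Laplacian of $N$ twisted by $\psi$. This is a continuous function of $\psi$, and it vanishes only at $\psi=1$. The closure $\mathcal T$ of the powers of $\chi$ is an infinite compact abelian Lie group, so it contains a circle through $1$. Hence $\lambda_0$ takes all small positive values on $\mathcal T$. So there is $\eta\in(0,\frac12)$ such that every $a\in(q-\eta,q)\subset(\rho,q)$ satisfies $a(q-a)=\lambda_0(\psi)$ for some $\psi\in\mathcal T$.

Fix such $a$ and $\psi$, with $\mu:=\rho^2-(a-\rho)^2\notin\Z$. This excludes only finitely many values of $a$. By compactness of $\mathcal T$, there are integers $\ell_j\to+\infty$ with $\chi^{\ell_j}\to\psi$. Then $\lambda_0(\chi^{\ell_j})=a_j(q-a_j)$ with $a_j\to a$. Lemma \ref{lem:tensor} gives unit vectors $F_j\in\mathcal V_{\ell_j}(\Lambda)$ with $A_{\ell_j}F_j=\mu_jF_j$ and $\mu_j\to\mu$.

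\emph{Step 2: transplantation to $M$.} Choose $r_0>0$ so that the tube $\{r<3r_0\}\subset\Lambda\backslash\Hy^n$ embeds in $M$. Let $F_j^0=\mathbf 1_{r<r_0}F_j$. By Lemma \ref{lem:tensor}, $\epsilon_j:=\|F_j-F_j^0\|\to0$. Since $A_{\ell_j}\geq0$, on $\Lambda\backslash\Hy^n$ we have
\[
\bigl\|\bigl(\cos(t\sqrt{A_{\ell_j}})-\cos(t\sqrt{\mu_j})\bigr)F_j^0\bigr\|\leq2\epsilon_j\qquad\text{for all }t.
\]
Waves for $\nabla^*\nabla-\ell$ propagate at unit speed \cite{Che73}. So for $0\leq t\leq r_0$ the same inequality holds on $M$. Square it, integrate in $t$, and expand $F_j^0$ in eigenfunctions on $M$. This gives an eigenvalue $\lambda_j$ of $A_{\ell_j}$ on $\mathcal V_{\ell_j}(\Gamma)$ such that
\[
\int_0^{r_0}\bigl(\cos(t\sqrt{\lambda_j})-\cos(t\sqrt{\mu_j})\bigr)^2dt\leq\frac{4r_0\epsilon_j^2}{1-\epsilon_j^2}\longrightarrow0.
\]
By the Riemann--Lebesgue lemma $(\lambda_j)$ is bounded, and its only possible limit point is $\mu$. So $\lambda_j\to\mu$.

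\emph{Step 3: identification of the representation.} Fix a large $j$ and write $\ell=\ell_j$. By \eqref{eq:A}, some irreducible component of $L^2(FM)$ contains the $K$-type of harmonic polynomials of degree $\ell$ and has $\Omega=\ell(\ell+n-3)-\lambda_j$. This number is not an integer, so the component is of type (a) or (b), say with parameters $(\sigma,\nu_j)$.

By Frobenius reciprocity, $\sigma$ occurs in that $K$-type. Hence $\sigma$ is the space of harmonic polynomials on $\R^{n-1}$ of some degree $\ell'\leq\ell$, and
\[
\lambda_j=\rho^2-\nu_j^2+\ell(\ell+n-3)-\ell'(\ell'+n-3).
\]
We have $\nu_j^2\leq\rho^2$, so $\ell'<\ell$ would force $\lambda_j\geq2\ell+n-4$. This is impossible for large $j$. Thus $\ell'=\ell$ and $\nu_j^2=\rho^2-\lambda_j\to(a-\rho)^2>0$. So the component is a complementary series, and $a-\rho\in\overline{\mathcal C}$.

By \eqref{eq:sigma}, $a-2\rho\in\Sigma$. Since $q-2\rho=-2$ and $\Sigma$ is closed, $[-2-\eta,-2]\subset\Sigma$. This interval lies in $\{\Re z>-\rho\}$, and the resonances are dense in it. They would all be poles of any meromorphic extension of $\RR(z)$ to that half-plane, so no such extension exists. \qed

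\begin{remark}\label{rk:gap}
The Lipschitz bound on semiclassical measures in \cite[\S5]{Nam26} requires $n-1$ Hamiltonian vector fields to be jointly transverse to the trapped set. In other words, a square matrix of Poisson brackets of size $n-1$ must be invertible. The transversality lemma \cite[Lemma 5.14]{Nam26} shows only that each column is nonzero. At zero frequency the matrix is skew-symmetric and is determined by the limiting direction of the highest weights. It has rank two for the weights $(\ell,0,\dots,0)$, which are the ones in our counterexample.
\end{remark}

\end{document}
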